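\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short proof of Lipschitz stability for a Schr\"odinger type equation with piecewise constant potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the recovery of a complex potential in the Schr\"odinger equation from the local Dirichlet-to-Neumann map, when the potential is constant on each piece of a known Lipschitz partition. Beretta, de Hoop and Qiu showed that this problem is Lipschitz stable. We give a short, self-contained proof of their theorem which is the same in every dimension $n\ge2$ and uses neither Green's functions nor quantitative estimates of unique continuation. The stability constant depends only on the a priori data. In particular, it is uniform in the partition and remains bounded near Dirichlet eigenvalues.
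\end{abstract}

\section{Introduction}\label{sec:1}

This paper concerns the stable determination of a complex potential $q$ in the Schr\"odinger equation from measurements on part of the boundary. The Helmholtz equation in an attenuating medium is a special case.

The direct problem is the following. Given a bounded domain $\Omega\subset\R^n$, $n\ge2$, a potential $q\in L^\infty(\Omega)$ and $g\in H^{1/2}(\partial\Omega)$, find $u\in H^1(\Omega)$ such that
\begin{equation}\label{eq:direct}
\left\{\begin{aligned}
(-\Delta+q)u&=0&&\text{in }\Omega,\\
u&=g&&\text{on }\partial\Omega.
\end{aligned}\right.
\end{equation}
The local Dirichlet-to-Neumann map $\Lambda_q^{(\Sigma)}$ sends data $g$ supported in an open portion $\Sigma$ of $\partial\Omega$ to the normal derivative of $u$ on $\Sigma$. The inverse problem asks for $q$ in terms of $\Lambda_q^{(\Sigma)}$. Stability of Lipschitz type is of interest because it yields local convergence of iterative reconstruction \cite{dHQS}.

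For general potentials nothing better than logarithmic stability can hold \cite{Ma}. Beretta, de Hoop and Qiu \cite{BdHQ} obtained a Lipschitz estimate for potentials of the form
\[
q=\sum_{j=1}^Nq_j\chi_{D_j},\qquad q_j\in\mathbb C,
\]
where the $D_j$ are known Lipschitz domains. They adapted the method developed for the conductivity equation in \cite{AV,BF}. It requires the construction and asymptotics of Green's functions, with several cases according to the dimension, three spheres inequalities up to the interfaces, and an iteration of logarithmic moduli of continuity. The method was extended in \cite{AdHGS} to real piecewise linear potentials and Cauchy data, without spectral conditions.

The work closest to ours is that of R\"uland and Sincich \cite{RSi}. For real potentials, flat interfaces and $n\ge3$, they reprove Lipschitz stability by quantifying the Runge approximation argument of Kohn and Vogelius \cite{KV}. Their proof takes two substantial results as input: the boundary stability estimate of \cite{AdHGS} and the quantitative Runge theorem of \cite{RSa}. In another direction, compactness gives Lipschitz stability for a fixed forward map on a compact convex set of parameters, once the map and its derivative are known to be injective \cite{BV,Bo}. See also \cite{Ha} for an argument of this kind based on monotonicity, and \cite{Ca} for H\"older stability from injectivity alone. These arguments keep the geometry fixed, and for \eqref{eq:direct} the parameters would have to stay away from resonance.

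Here we prove the theorem of \cite{BdHQ} using only the Arzel\`a--Ascoli, Rellich, Sobolev and Hahn--Banach theorems and the analyticity of harmonic functions. The point is that no rate of continuation or approximation is needed. It suffices to have inequalities of the form $X\le\eta Y+C_\eta Z$ for every $\eta>0$, with no control on the growth of $C_\eta$. We prove one such inequality by compactness, Proposition~\ref{prop:uc}, and it replaces both the propagation of smallness and the solvability theory of \eqref{eq:direct}. One application of the Hahn--Banach theorem then turns a harmonic dipole into an exact solution. The same dipole serves both potentials, so Alessandrini's identity isolates one coefficient $q_k^{(1)}-q_k^{(2)}$ at a time. Unlike the methods of \cite{BdHQ,RSi}, this one gives no explicit bound for the constant.

Several ingredients are borrowed. The passage along a chain of subdomains is from \cite{KV,AV}, and the absorption of a small multiple of $\|q^{(1)}-q^{(2)}\|_{L^\infty}$ at each step appears in \cite{RSi}. Probing with singular or concentrating functions goes back to \cite{Al}; compare the localized potentials of \cite{Ge}. The duality between unique continuation and approximation is due to Lax \cite{La} and Malgrange \cite{Mal}. The proof of Proposition~\ref{prop:uc} is modelled on that of Ehrling's lemma.

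The paper is organized as follows. Section~\ref{sec:2} gives the assumptions and the theorem. In Section~\ref{sec:3} we prove the continuation inequality and construct the solutions, and in Section~\ref{sec:4} we deduce the theorem. Section~\ref{sec:5} shows by an example that the constant cannot be independent of the Lipschitz character of the subdomains.

\section{Main result}\label{sec:2}

\subsection{Notation and definitions}

Points of $\R^n$ are written $x=(x',x_n)$. We let $B_r\subset\R^n$ and $B_r'\subset\R^{n-1}$ be the open balls of radius $r$ about the origin, and $Q_r=B_r'\times(-r,r)$. A domain is a connected open set. Functions in $H^1_0(V)$ are extended by zero to $\R^n$, and potentials are extended by zero outside $\Omega$.

\begin{definition}
A bounded open set $G$ is of \emph{Lipschitz class with constants $r_0,L$} if every $P\in\partial G$ is the origin of a Cartesian coordinate system in which
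\[
G\cap Q_{r_0}=\{x\in Q_{r_0}\mid x_n>\phi(x')\},
\]
where $\phi$ is $L$-Lipschitz on $B'_{r_0}$ and $\phi(0)=0$.
\end{definition}

Let $H^{1/2}_{co}(\Sigma)$ consist of the $g\in H^{1/2}(\partial\Omega)$ with $\operatorname{supp}g\subset\Sigma$. We use the trace norm, that is, $\|g\|$ is the least $H^1(\Omega)$ norm of an extension of $g$. (For another choice of norm, the constant in Theorem~\ref{thm:main} is multiplied by the square of the constant in the trace inequality.) Put
\[
a_q(u,v)=\int_\Omega(\nabla u\cdot\nabla v+quv)\dd x .
\]

\begin{definition}
Suppose that $0$ is not a Dirichlet eigenvalue of $-\Delta+q$ in $\Omega$. The \emph{local Dirichlet-to-Neumann map} is given by
\[
\langle\Lambda_q^{(\Sigma)}g,f\rangle=a_q(u,v),\qquad f,g\in H^{1/2}_{co}(\Sigma),
\]
where $u$ solves \eqref{eq:direct} and $v\in H^1(\Omega)$ has trace $f$. We write $\|\cdot\|_*$ for the norm of operators from $H^{1/2}_{co}(\Sigma)$ to its dual.
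\end{definition}

The sesquilinear pairing used in \cite{BdHQ} leads to the same operator norm.

\subsection{Main assumptions}

\begin{assumption}\label{ass:domain}
$\Omega\subset\R^n$, $n\ge2$, is a bounded Lipschitz domain with $|\Omega|\le A$, and $\Sigma$ is an open portion of $\partial\Omega$.
\end{assumption}

\begin{assumption}\label{ass:potential}
The potential is $q=\sum_{j=1}^Nq_j\chi_{D_j}$ with $q_j\in\mathbb C$ and $|q_j|\le B$, and $0$ is not a Dirichlet eigenvalue of $-\Delta+q$ in $\Omega$.
\end{assumption}

\begin{assumption}\label{ass:partition}
$D_1,\dots,D_N$ are pairwise disjoint domains of Lipschitz class with constants $r_0,L$, and $\bigcup_j\overline{D}_j=\overline\Omega$. Put $D_0=\R^n\setminus\overline\Omega$. We say that $D_j$ is \emph{attached} to $D_i$ if, in some Cartesian coordinates,
\begin{equation}\label{eq:chart}
\begin{aligned}
D_j\cap Q_{r_0/3}&=\{x\in Q_{r_0/3}\mid x_n>\phi(x')\},\\
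D_i\cap Q_{r_0/3}&=\{x\in Q_{r_0/3}\mid x_n<\phi(x')\},
\end{aligned}
\end{equation}
where $\phi$ is $L$-Lipschitz, $\phi(0)=0$, and the part of the graph in $Q_{r_0/3}$ lies in $\Sigma$ if $i=0$ and in $\Omega$ otherwise. We assume that $D_1$ is attached to $D_0$, and that every $D_j$, $j\ge2$, is joined to $D_1$ by a chain of subdomains, each attached to the preceding one.
\end{assumption}

\begin{remark}
In \cite{BdHQ} the constants $r_0,L$ are prescribed for $\Sigma$ and the interfaces, while the $\partial D_j$ are only said to be Lipschitz. A quantitative hypothesis on the $D_j$ is implicit there, since the proof uses a passage of width comparable to $r_0$ through the chain. We state it as in \cite{AdHGS,RSi}, and Section~\ref{sec:5} shows that it cannot be dropped. No partition allowed in \cite{BdHQ} is excluded: each satisfies Assumption~\ref{ass:partition} after decreasing $r_0$ and increasing $L$. The interior ball condition of \cite{BdHQ} is not needed.
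\end{remark}

\subsection{Statement of the main result}

\begin{theorem}\label{thm:main}
Let $\Omega$, $\Sigma$ and $D_1,\dots,D_N$ satisfy Assumptions~\ref{ass:domain} and~\ref{ass:partition}. There is a constant $C=C(n,r_0,L,A,B,N)$ such that
\[
\|q^{(1)}-q^{(2)}\|_{L^\infty(\Omega)}\le C\,\big\|\Lambda^{(\Sigma)}_{q^{(1)}}-\Lambda^{(\Sigma)}_{q^{(2)}}\big\|_*
\]
for all $q^{(1)},q^{(2)}$ satisfying Assumption~\ref{ass:potential}.
\end{theorem}

\section{Preliminary results}\label{sec:3}

In this section and the next, $C$ denotes constants that depend only on the \emph{a priori data} $n,r_0,L,A,B,N$. Constants $C_\eta\ge1$ may also depend on $\eta$. Both may change from line to line.

Number the subdomains by the length of the shortest chain joining them to $D_1$. Then each $D_k$, $k\ge1$, is attached to some $D_{k'}$ with $k'<k$, where $k'=0$ only for $k=1$. Let $O_k$ be the ball $B_{r_0/4}$ in the corresponding coordinates \eqref{eq:chart}. In these coordinates the cones
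\[
K^\pm=\{x\in B_{r_0/8}\mid \pm x_n>L|x'|\}
\]
satisfy $K^+\subset D_k$ and $K^-\subset D_{k'}$. Define the open sets
\[
\Omega_0=\Omega\cup O_1,\qquad W_0=\emptyset,\qquad W_k=W_{k-1}\cup O_k\cup D_k\subset\Omega_0 .
\]
Up to sets of measure zero,
\begin{equation}\label{eq:sets}
W_k\cap\Omega=D_1\cup\dots\cup D_k,\qquad O_k\cap\Omega\subset D_k\cup W_{k-1}.
\end{equation}
Functions in $H^1_0(\Omega_0)$ have traces on $\partial\Omega$ supported in $\overline{O}_1\cap\partial\Omega\subset\Sigma$.

The first lemma is a form of Chenais' compactness theorem \cite{Ch}. It serves only to make the constants independent of the partition.

\begin{lemma}\label{lem:domains}
Let $G_m$ be domains of Lipschitz class with constants $r_0,L$, with $|G_m|\le A$ and $0\in\partial G_m$. Then the $G_m$ lie in a fixed ball. Moreover, there is a domain $G$ such that, along a subsequence, $\chi_{G_m}\to\chi_G$ almost everywhere and each compact subset of $G$ lies in $G_m$ for large $m$.
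\end{lemma}

\begin{proof}
A ball of radius $r_0$ centered in $G_m$ contains either a ball of radius $r_0/2$ inside $G_m$, or a cone of fixed size inside $G_m$ with vertex on $\partial G_m$. Hence the number of disjoint balls of this kind is bounded. Since $G_m$ is connected, so is its diameter.

Let $d_m$ be the signed distance to $\partial G_m$, positive in $G_m$. Along a subsequence $d_m\to d$ locally uniformly. Put $G=\{d>0\}$. Compact subsets of $G$ lie in $G_m$ for large $m$, and $\chi_{G_m}\to\chi_G$ wherever $d\ne0$.

If $d(P)=0$, choose $P_m\in\partial G_m$ tending to $P$. Along a further subsequence the coordinate frames and graph functions at $P_m$ converge. In the limiting cylinder, $d>0$ above the limiting graph and $d<0$ below it. Thus $G$ is of Lipschitz class and $\{d=0\}=\partial G$ has measure zero. Finally, $\overline G=\{d\ge0\}$ is the Hausdorff limit of the connected sets $\overline G_m$, so it is connected. Every boundary point has a neighborhood that meets $G$ in a connected set, so $G$ is connected too.
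\end{proof}

For $w\in H^1_0(\Omega)$ and an open set $V\subset\Omega_0$, put
\[
[w]_V=\sup\big\{|a_q(v,w)|\ \big|\ v\in H^1_0(V),\ \|v\|_{H^1}\le1\big\}.
\]
This is the $H^{-1}(V)$ norm of $(-\Delta+q)w$, and it increases with $V$. Since $w$ is extended by zero, for $V\supset O_1$ it also measures the normal derivative of $w$ on $O_1\cap\partial\Omega$.

\begin{proposition}\label{prop:uc}
For all $\eta>0$, $0\le k\le N$ and $w\in H^1_0(\Omega)$,
\begin{align}
\|w\|_{L^2(W_k)}&\le\eta\|w\|_{H^1}+C_\eta[w]_{W_k},\label{eq:uc}\\
\|w\|_{H^1}&\le C[w]_{\Omega_0}.\label{eq:global}
\end{align}
\end{proposition}

\begin{proof}
We prove \eqref{eq:uc} by induction on $k$, the case $k=0$ being empty. Suppose that it holds for $k-1$ and every $\eta$, but fails for $k$ and some $\eta$. Then there is a sequence of domains, partitions and potentials with the same a priori data, and of functions $w_m\in H^1_0(\Omega)$, such that
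\[
\|w_m\|_{H^1}=1,\qquad [w_m]_{W_k}\to0,\qquad \|w_m\|_{L^2(W_k)}>\eta .
\]
The dependence of $\Omega$, $W_k$ and $q$ on $m$ is suppressed. For each $m$ use the coordinates of the $k$th interface, so that $O=O_k$ and $K^\pm$ are fixed. Write $G_m$ for $D_k$ and $c_m$ for $q_k$. By the induction hypothesis, \eqref{eq:sets}, and the vanishing of $w_m$ outside $\Omega$,
\begin{equation}\label{eq:small}
\|w_m\|_{L^2(W_{k-1})}\to0,\qquad \|w_m\|_{L^2(O\setminus G_m)}\to0 .
\end{equation}

Pass to a subsequence along which $G_m\to G$ as in Lemma~\ref{lem:domains}, $c_m\to c$, and, by Rellich's theorem, $w_m\to w$ in $L^2_{\rm loc}(\R^n)$. Let $v\in C_0^\infty(O\cup G)$. For large $m$ its support lies in $O\cup G_m\subset W_k$, and
\[
\int_{\R^n}w_m(-\Delta v+c_mv)\dd x=a_q(v,w_m)+\int_{O\setminus G_m}(c_m-q)\,v\,w_m\dd x\longrightarrow0 .
\]
Hence $\Delta w=cw$ in $O\cup G$. Therefore $w$ is real analytic there, since $w(x)\cos(\sqrt c\,t)$ is harmonic in $(x,t)$. The set $O\cup G$ is connected, because $G$ contains almost all of $K^+$, and $w=0$ on $K^-$ by \eqref{eq:small}. So $w=0$ in $O\cup G$, and
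\[
\|w_m\|_{L^2(G_m)}\to\|w\|_{L^2(G)}=0 .
\]
With \eqref{eq:sets} and \eqref{eq:small} this gives $\|w_m\|_{L^2(W_k)}\to0$, a contradiction.

For \eqref{eq:global}, the identity $\|w\|_{H^1}^2=a_q(\overline w,w)+\int_\Omega(1-q)|w|^2\dd x$ gives
\[
\|w\|_{H^1}\le[w]_{\Omega_0}+(1+B)\|w\|_{L^2(\Omega)} .
\]
Apply \eqref{eq:uc} with $k=N$ and $\eta=1/(2+2B)$ to the last term and absorb.
\end{proof}

Next we construct an approximate solution concentrated at the $k$th interface.

\begin{lemma}\label{lem:dipole}
For $\eta>0$ and $1\le k\le N$ there is $\psi\in C_0^\infty(O_k)$, real and independent of $q$, such that $\|\psi\|_{L^2(D_k)}=1$, $\|\psi\|_{H^1}\le C_\eta$ and
\begin{equation}\label{eq:dipole}
|a_q(\psi,w)|\le\eta\|w\|_{H^1}+C_\eta\|w\|_{L^2(W_{k-1})},\qquad w\in H^1_0(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
Work in the coordinates of the $k$th interface. The dipole $H(x)=x_n|x|^{-n}$ is harmonic for $x\neq0$ and locally integrable. It is not in $L^2(K^+)$, because $H^2\ge(1+L^{-2})^{-1}|x|^{2-2n}$ on $K^+$ and $2n-2\ge n$.

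Fix a real $\zeta\in C_0^\infty(B_{r_0/4})$ equal to $1$ on $B_{r_0/8}$. For $0<t<r_0/16$, the point $y=(0,-t)$ is at distance at least $t/(1+L)$ from $D_k\cap O_k$. Cutting off the singularity of $\zeta H(\cdot-y)$ within half that distance of $y$, we obtain a real $h\in C_0^\infty(O_k)$ with
\[
h=\zeta H(\cdot-y)\ \text{ in }D_k,\qquad \|h\|_{C^2}\le C_t .
\]
In $D_k$, the function $\Delta h$ vanishes except where $|x-y|\ge r_0/16$. Hence, uniformly in $t$,
\[
\|h\|_{L^1(D_k)}+\|\Delta h\|_{L^2(D_k)}\le C .
\]
On the other hand $\|h\|_{L^2(D_k)}\ge\mu_t:=\|H(\cdot-y)\|_{L^2(K^+)}$. The number $\mu_t$ depends only on $t,n,r_0,L$, and tends to infinity as $t\to0$ by Fatou's lemma.

Put $\psi=h/\|h\|_{L^2(D_k)}$. Interpolation between $L^1$ and $L^2$ gives
\[
\|\psi\|_{L^{2n/(n+1)}(D_k)}\le C\mu_t^{-1/n}.
\]
Now $a_q(\psi,w)=\int_{O_k\cap\Omega}(-\Delta\psi+q\psi)w\dd x$. By H\"older's inequality and the embedding $H^1(\R^n)\subset L^{2n/(n-1)}(\R^n)$, the integral over $D_k$ is at most $C(\mu_t^{-1}+\mu_t^{-1/n})\|w\|_{H^1}$ in modulus. By \eqref{eq:sets}, the rest is at most $C_t\|w\|_{L^2(W_{k-1})}$. It remains to fix $t$ small in terms of $\eta$ and the a priori data.
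\end{proof}

Duality now corrects $\psi$ to an exact solution, with a small change outside $W_{k-1}$.

\begin{proposition}\label{prop:solutions}
For $\eta>0$ and $1\le k\le N$ there is a real $\psi\in C_0^\infty(O_k)$ with $\|\psi\|_{L^2(D_k)}=1$ and the following property. For every $q$ as in Assumption~\ref{ass:potential}, the equation $(-\Delta+q)u=0$ in $\Omega$ has a solution with trace in $H^{1/2}_{co}(\Sigma)$ such that
\begin{equation}\label{eq:solutions}
\|u\|_{H^1(\Omega)}\le C_\eta,\qquad \|u-\psi\|_{L^2(\Omega\setminus W_{k-1})}\le\eta .
\end{equation}
\end{proposition}

\begin{proof}
Take $\psi$ from Lemma~\ref{lem:dipole} with parameter $\sigma$, and let $C_\sigma$ be the constant in \eqref{eq:dipole}. Use \eqref{eq:uc} with parameter $\sigma/C_\sigma$, and then \eqref{eq:global}:
\[
|a_q(\psi,w)|\le2\sigma\|w\|_{H^1}+C'_\sigma[w]_{W_{k-1}}\le2C\sigma[w]_{\Omega_0}+C'_\sigma[w]_{W_{k-1}} .
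\]
With $\sigma=\eta/(2C)$ this reads
\begin{equation}\label{eq:dual}
|a_q(\psi,w)|\le\eta[w]_{\Omega_0}+C_\eta[w]_{W_{k-1}},\qquad w\in H^1_0(\Omega).
\end{equation}

Let $X=H^1_0(\Omega_0)$ and $Y=H^1_0(W_{k-1})$, and give $X^*\times Y^*$ the norm $\eta\|\cdot\|_{X^*}+C_\eta\|\cdot\|_{Y^*}$. By \eqref{eq:dual},
\[
\big(a_q(\cdot,w)|_X,\ a_q(\cdot,w)|_Y\big)\longmapsto a_q(\psi,w)
\]
is a well-defined linear functional of norm at most $1$ on a subspace of $X^*\times Y^*$. By the Hahn--Banach theorem and reflexivity, there are $z\in X$ and $v\in Y$ with $\|z\|_{H^1}\le\eta$, $\|v\|_{H^1}\le C_\eta$ and
\[
a_q(\psi,w)=a_q(z,w)+a_q(v,w)\qquad\text{for all }w\in H^1_0(\Omega).
\]
Thus $u=\psi-z-v\in H^1_0(\Omega_0)$ solves the equation in $\Omega$, and its trace is supported in $\Sigma$. Since $v=0$ outside $W_{k-1}$, \eqref{eq:solutions} follows.
\end{proof}

\section{Proof of the main result}\label{sec:4}

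Set $p=q^{(1)}-q^{(2)}$, let $p_j$ be its value on $D_j$, and put
\[
\varepsilon=\big\|\Lambda^{(\Sigma)}_{q^{(1)}}-\Lambda^{(\Sigma)}_{q^{(2)}}\big\|_*,\qquad
\delta_0=0,\qquad \delta_k=\max_{1\le j\le k}|p_j|,\qquad E=\delta_N=\|p\|_{L^\infty(\Omega)}.
\]
Let $u_i$ solve \eqref{eq:direct} with potential $q^{(i)}$ and data $g_i\in H^{1/2}_{co}(\Sigma)$, $i=1,2$. The $q^{(2)}$-solution with data $g_1$ differs from $u_1$ by an element of $H^1_0(\Omega)$, on which $a_{q^{(2)}}(\cdot,u_2)$ vanishes. Hence $\langle\Lambda^{(\Sigma)}_{q^{(i)}}g_1,g_2\rangle=a_{q^{(i)}}(u_1,u_2)$ for both values of $i$. Subtracting gives Alessandrini's identity,
\begin{equation}\label{eq:identity}
\big\langle(\Lambda^{(\Sigma)}_{q^{(1)}}-\Lambda^{(\Sigma)}_{q^{(2)}})g_1,g_2\big\rangle=\int_\Omega p\,u_1u_2\dd x .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $1\le k\le N$ and $0<\eta\le1$, and put $U=\Omega\setminus W_{k-1}$. Take $\psi$ and the solutions $u_1,u_2$ for $q^{(1)},q^{(2)}$ from Proposition~\ref{prop:solutions}. By \eqref{eq:sets}, $|p|\le\delta_{k-1}$ almost everywhere in $\Omega\cap W_{k-1}$. So \eqref{eq:identity} and the first bound in \eqref{eq:solutions} give
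\[
\Big|\int_Up\,u_1u_2\dd x\Big|\le C_\eta(\varepsilon+\delta_{k-1}).
\]
Again by \eqref{eq:sets}, $\|\psi\|_{L^2(U)}=1$ and $\int_Up\,\psi^2\dd x=p_k$. The second bound in \eqref{eq:solutions} gives $\|u_1u_2-\psi^2\|_{L^1(U)}\le3\eta$. Therefore $|p_k|\le3\eta E+C_\eta(\varepsilon+\delta_{k-1})$, and since $C_\eta\ge1$,
\begin{equation}\label{eq:recursion}
\delta_k\le3\eta E+C_\eta(\varepsilon+\delta_{k-1}).
\end{equation}

We claim that for each $k$ and each $0<\theta\le1$,
\[
\delta_k\le\theta E+C_\theta\,\varepsilon .
\]
This is trivial for $k=0$. To pass from $k-1$ to $k$, take $\eta=\theta/6$ in \eqref{eq:recursion} and bound $\delta_{k-1}$ by the claim with $\theta/(2C_\eta)$ in place of $\theta$. For $k=N$ and $\theta=1/2$ the claim gives $E\le C\varepsilon$.
\end{proof}

\begin{remark}
The assumption that $0$ is not an eigenvalue was used only to define the Dirichlet-to-Neumann maps. No bound for the solution operator of \eqref{eq:direct} enters the proof, which is why $C$ does not deteriorate near resonance. The only constant that is not explicit is the one in \eqref{eq:uc}.
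\end{remark}

\section{Dependence of the Lipschitz stability constant on the partition}\label{sec:5}

The constant in Theorem~\ref{thm:main} must grow with $N$; see \cite[Section~5]{BdHQ}. We show that it also cannot be bounded in terms of the a priori data if $r_0,L$ control only $\Sigma$ and the interfaces.

For $0<t<1/2$, let $\Omega$ consist of the two cubes $\{x\mid 1<\pm x_1<3,\ |x_i|<1\text{ for }i\ge2\}$ joined by the neck $T=[-1,1]\times(-t,t)^{n-1}$. Put
\[
\Sigma=\{-3\}\times(-\tfrac12,\tfrac12)^{n-1},\qquad D_1=\Omega\cap\{x_1<2\},\qquad D_2=\Omega\cap\{x_1>2\},
\]
and $q^{(1)}=0$, $q^{(2)}=\chi_{D_2}$. All the assumptions hold with constants independent of $t$, except that the Lipschitz constants of $\partial D_1$ degenerate as $t\to0$.

Below, $C$ depends only on $n$. Let $u_i$ and $g_i$ be as in \eqref{eq:identity}. The potentials are nonnegative and $\Omega$ lies in a fixed box, so Poincar\'e's inequality and the Lax--Milgram lemma give $\|u_i\|_{H^1(\Omega)}\le C\|g_i\|$. Let $\zeta(x_1)$ equal $0$ for $x_1\le-1$, equal $1$ for $x_1\ge1$, and be affine in between. Then $\zeta u_1\in H^1_0(\Omega)$, and testing $\Delta u_1=0$ with $\zeta^2\overline u_1$ yields
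\[
\|u_1\|_{L^2(D_2)}^2\le C\int_\Omega|\nabla(\zeta u_1)|^2\dd x=\frac C4\int_T|u_1|^2\dd x\le Ct^2\int_T|\nabla u_1|^2\dd x .
\]
The last step is Poincar\'e's inequality across the neck, on whose lateral walls $u_1$ vanishes. By \eqref{eq:identity},
\[
\big\|\Lambda^{(\Sigma)}_{q^{(1)}}-\Lambda^{(\Sigma)}_{q^{(2)}}\big\|_*\le Ct,\qquad\text{while}\qquad\|q^{(1)}-q^{(2)}\|_{L^\infty(\Omega)}=1 .
\]
The stability constant for this partition is therefore at least $1/(Ct)$.

\begin{thebibliography}{99}

\bibitem{Al} G. Alessandrini, \emph{Singular solutions of elliptic equations and the determination of conductivity by boundary measurements}, J. Differential Equations, 84 (1990), pp.~252--272.

\bibitem{AdHGS} G. Alessandrini, M. V. de Hoop, R. Gaburro, and E. Sincich, \emph{Lipschitz stability for a piecewise linear Schr\"odinger potential from local Cauchy data}, Asymptot. Anal., 108 (2018), pp.~115--149.

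\bibitem{AV} G. Alessandrini and S. Vessella, \emph{Lipschitz stability for the inverse conductivity problem}, Adv. in Appl. Math., 35 (2005), pp.~207--241.

\bibitem{BV} V. Bacchelli and S. Vessella, \emph{Lipschitz stability for a stationary 2D inverse problem with unknown polygonal boundary}, Inverse Problems, 22 (2006), p.~1627.

\bibitem{BdHQ} E. Beretta, M. V. de Hoop, and L. Qiu, \emph{Lipschitz stability of an inverse boundary value problem for a Schr\"odinger-type equation}, SIAM J. Math. Anal., 45 (2013), pp.~679--699; arXiv:1203.1650.

\bibitem{BF} E. Beretta and E. Francini, \emph{Lipschitz stability for the electrical impedance tomography problem: the complex case}, Comm. Partial Differential Equations, 36 (2011), pp.~1723--1749.

\bibitem{Bo} L. Bourgeois, \emph{A remark on Lipschitz stability for inverse problems}, C. R. Math. Acad. Sci. Paris, 351 (2013), pp.~187--190.

\bibitem{Ca} C. I. C\^arstea, \emph{H\"older stability from exact uniqueness for finite-dimensional analytic inverse problems}, arXiv:2605.06354, 2026.

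\bibitem{Ch} D. Chenais, \emph{On the existence of a solution in a domain identification problem}, J. Math. Anal. Appl., 52 (1975), pp.~189--219.

\bibitem{Ge} B. Gebauer, \emph{Localized potentials in electrical impedance tomography}, Inverse Probl. Imaging, 2 (2008), pp.~251--269.

\bibitem{Ha} B. Harrach, \emph{Uniqueness and Lipschitz stability in electrical impedance tomography with finitely many electrodes}, Inverse Problems, 35 (2019), 024005.

\bibitem{dHQS} M. V. de Hoop, L. Qiu, and O. Scherzer, \emph{Local analysis of inverse problems: H\"older stability and iterative reconstruction}, Inverse Problems, 28 (2012), 045001.

\bibitem{KV} R. V. Kohn and M. Vogelius, \emph{Determining conductivity by boundary measurements. II. Interior results}, Comm. Pure Appl. Math., 38 (1985), pp.~643--667.

\bibitem{La} P. D. Lax, \emph{A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations}, Comm. Pure Appl. Math., 9 (1956), pp.~747--766.

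\bibitem{Mal} B. Malgrange, \emph{Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution}, Ann. Inst. Fourier, 6 (1956), pp.~271--355.

\bibitem{Ma} N. Mandache, \emph{Exponential instability in an inverse problem for the Schr\"odinger equation}, Inverse Problems, 17 (2001), pp.~1435--1444.

\bibitem{RSa} A. R\"uland and M. Salo, \emph{Quantitative Runge approximation and inverse problems}, Int. Math. Res. Not. IMRN, (2019), pp.~6216--6234; arXiv:1708.06307.

\bibitem{RSi} A. R\"uland and E. Sincich, \emph{On Runge approximation and Lipschitz stability for a finite-dimensional Schr\"odinger inverse problem}, Appl. Anal., 101 (2022); arXiv:2002.09319.

\end{thebibliography}

\end{document}
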